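\documentclass[aps,prd,amsmath,amssymb,twocolumn,nofootinbib]{revtex4}

\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Rthree}{\mathbb{R}^3}

\begin{document}

\title{Tracking Any Number of Black Holes With a Fixed Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A comoving coordinate frame is constructed for dual-frame evolutions of
spacetimes containing any number $N\geq2$ of excised black holes.  The
frame holds every excision boundary at rest, for arbitrary
collision-free motions in a bounded region and for arbitrarily long
times, and it coincides with the inertial frame outside a fixed ball.
It is given by explicit formulas and uses no knowledge of the future.
For spherical boundaries of radius at least $b$ in a region of radius
$L$, the condition number of its Jacobian is proved to be at most
$CN^8\log N\,\log(L/b)$, whatever the history of the motion.  For
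$N\geq3$ the dependence on $L/b$ is optimal.  Two unusual features of
the frame are shown to be necessary.  It has a memory, supplied by a
control system that steers two extra parameters.  It also gives up the
orbital plane: on the three-body figure-eight orbit, the distortion of
any frame preserving that plane grows at least like $321^k$ after $k$
periods.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:Introduction}

This paper constructs coordinates in which any number of black holes
remain at rest, however they move about one another.  The map from the
inertial frame to these coordinates is explicit, and its distortion is
bounded in terms of the present configuration alone.  No distortion
accumulates, so the length of an evolution never forces a change of
grid.  Most of the paper is devoted to building the map and proving this
bound.  The rest applies it to apparent horizons and shows what no other
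map can do better.

The setting is the dual-frame method of Scheel {\it et
al.}~\cite{Scheel2006}, in which the inertial components of the fields
are evolved as functions of a second set of coordinates.  Those authors
followed a binary for about 4.6 orbits, using a rotation and a rescaling
adjusted by feedback.  Later work added maps for translation, for the
shapes and sizes of the horizons, and for the approach to
merger~\cite{Hemberger2013,Szilagyi2014}, a quaternion description of
precession~\cite{Ossokine2013}, and asynchronous control
systems~\cite{Nelli2025}.  These methods are very successful for
binaries.  They all follow the orbital motion with a rotation, a
translation and a rescaling of the region containing the holes, and this
has two consequences that motivate the present work.

The first is that they stop at two holes.  Such transformations can
place two points anywhere, but they cannot change the shape of a
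triangle.  Systems of three or more holes have instead been evolved with
moving punctures and mesh
refinement~\cite{Campanelli2008,Galaviz2010}, most recently with as many
as one hundred holes~\cite{Bruegmann2026}.  We know of no comoving frame
for the general problem.  The natural remedy is to let each hole drag
the nearby grid along with it, but the holes then stir the grid like
rods in a fluid.  Topology can force such stirring to stretch material
lines exponentially~\cite{Boyland2000}.  We show in the Appendix that
this defeats every frame that preserves the orbital plane, already for a
simple three-body orbit.

The second consequence is that the grid rotates all the way to the outer
boundary.  The grid velocity then grows linearly with radius, and some
grid-basis components of the metric grow
quadratically~\cite{Scheel2006}.  Tapering the rotation to zero at a
finite radius does not help, since the transition region then winds up a
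little more with each orbit.

Both difficulties can be removed by using the third dimension, as in
Dirac's belt trick~\cite{Newman1942}.  We give each hole its own height
in the grid, so that it can move horizontally without meeting the
others.  This works as long as no hole eclipses another when the system
is viewed from above.  A control system tilts the line of sight to
prevent eclipses, and a preliminary map spreads out tight groups of
holes at only logarithmic cost.

Several ingredients have been used elsewhere.  That sums of monotone
radial maps have controlled distortion is known in the theory of
quasiconformal mappings~\cite{Kovalev2007,Bongers2021}.  Shears are a
standard tool for moving point sets~\cite{Rosay1988}, and there are
quantitative bi-Lipschitz constructions that match one separated point
set to another~\cite{Dymond2025,Alexandrov2026}.  Those results concern
a single map.  Here we need a smooth family of maps, chosen as the
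motion unfolds, with a bound that does not deteriorate in time.  Our
lower bounds are applications of classical ideas of
Gehring~\cite{Gehring1962} and Bers~\cite{Bers1978}.

The main result is stated in Sec.~\ref{s:Frames}.  The spreading map is
built in Sec.~\ref{s:Spreading} and the shears in Sec.~\ref{s:Shears},
which together settle the case of planar motion.
Section~\ref{s:Control} introduces the control system and completes the
proof.  In Sec.~\ref{s:Horizons} the frame is coupled to measurements of
nonspherical horizons.  Section~\ref{s:Limits} proves that neither the
logarithm nor the memory can be removed, and Sec.~\ref{s:Discussion}
describes what remains to be done.  Frames that preserve the orbital
plane are treated in the Appendix.  All of the results are analytical;
no simulations were performed.

\section{Tracking Frames}
\label{s:Frames}

Write a first-order form of Einstein's equations, such as the
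generalized harmonic system~\cite{Lindblom2006}, as
$\partial_{\bar t}u+\mathsf{A}^{\bar k}\partial_{\bar k}u=\mathsf{F}$ in
inertial coordinates $(\bar t,\bar x)$.  In grid coordinates $t=\bar t$
and $x=X_t(\bar x)$, the same components $u$ satisfy the dual-frame
system~\cite{Scheel2006}
\begin{equation}
\partial_t u+\left[\frac{\partial x^i}{\partial\bar t}
+\frac{\partial x^i}{\partial\bar x^k}\mathsf{A}^{\bar k}\right]
\partial_i u=\mathsf{F}.
\label{e:dual}
\end{equation}
Our task is to choose $X_t$.  We measure the distortion of a
diffeomorphism $X$ by the largest condition number of its Jacobian,
\begin{equation}
\kappa(X)=\sup_{\bar x}\,\|DX(\bar x)\|\,\|DX(\bar x)^{-1}\|.
\end{equation}
This is the worst aspect ratio that a small round grid cell has in the
inertial frame.  It satisfies $\kappa(X^{-1})=\kappa(X)$ and
$\kappa(X\circ X')\leq\kappa(X)\kappa(X')$.  Norms are Euclidean,
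$\Ball(c,r)$ is the open ball with center $c$ and radius $r$, and $C$
denotes an absolute constant.

Until Sec.~\ref{s:Horizons} the excised regions are balls
$\Ball(c_A,b_A)$, with $A=1,\ldots,N$.  We call them a {\it
configuration} if the doubled balls $\Ball(c_A,2b_A)$ are disjoint and
lie in $\Ball(0,L)$, and we set $b=\min_Ab_A$.  A {\it motion} is a
smooth family of configurations defined for $0\leq t<t_*\leq\infty$.  A
{\it tracking frame} for the motion is a smooth family of
diffeomorphisms $X_t$ of $\Rthree$ for which the points
$e_A=X_t(c_A(t))$ do not depend on $t$.

\medskip\noindent{\bf Theorem.} {\it Given $N\geq2$ and $L>0$, there are
points $e_A$, a radius $\delta>0$, and an explicit rule that assigns to
every motion a tracking frame with the following properties.

{\rm(i)} On $\Ball(c_A,b_A)$ it is
$X_t(\bar x)=e_A+(\delta/b_A)(\bar x-c_A)$.

{\rm(ii)} It is the identity for $|\bar x|\geq32L$.

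{\rm(iii)} Its distortion satisfies
\begin{equation}
\kappa(X_t)\leq C\,N^8\log N\,\log\frac{L}{b(t)}.
\label{e:main}
\end{equation}

{\rm(iv)} The map $X_t$ depends only on the motion up to time $t$.

{\rm(v)} If $b(t)\geq b_0>0$ and each time derivative of $c_A$ and $b_A$
is bounded, then each space and time derivative of $X_t$ and $X_t^{-1}$
is bounded.  The bounds depend on $N$, $L$, $b_0$ and the assumed
derivative bounds, but not on $t$ or $t_*$.}
\medskip

The frame will be a composition of five maps,
\begin{equation}
X_t=W\circ V\circ T\circ G\circ S.
\label{e:composition}
\end{equation}
To write them down, fix a smooth nondecreasing function $\theta$ with
$\theta(s)=0$ for $s\leq0$, $\theta(s)=1$ for $s\geq1$, and
$\theta'\leq2$.  Let $\beta(s)=1-\theta(s-1)$, which equals $1$ for
$s\leq1$ and $0$ for $s\geq2$.  We use the constants
\begin{equation}
\begin{gathered}
R=2L,\qquad J=\frac{N(N-1)}{2},\qquad \sigma=\frac{L}{15N},\\
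\eta=\frac{\sigma}{128J},\qquad \delta=\frac{\eta}{4},\qquad
h_A=\frac{AR}{N}.
\end{gathered}
\label{e:constants}
\end{equation}
In the grid the holes are stacked along the vertical axis, at the points
$e_A=(0,0,h_A)$.

\section{Spreading Maps}
\label{s:Spreading}

In this section we construct $G$ and $S$, which carry an arbitrary
configuration to one with radii $\delta$ and separations at least
$\sigma$.  A radial map can enlarge one hole to a size comparable to
$L$, with distortion of order $\log(L/b)$.  Composing $N$ such maps
would multiply their distortions, so we average them instead.

Let $a_A=b_A/(4N)$, $d_{AB}=|c_A-c_B|$, and
$\Lambda=\log\sum_A(L/a_A)$.  Comparing volumes gives $N\leq(L/2b)^3$,
and therefore
\begin{equation}
1<\log\frac{L}{a_A}\leq\Lambda\leq\log\frac{4N^2L}{b}
\leq7\log\frac{L}{b}.
\label{e:Lambda}
\end{equation}
For $r>0$ define
\begin{align}
w_A(r)&=\theta\Bigl(\frac{r}{a_A}-1\Bigr)\,
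\beta\Bigl(\frac{2r}{L}\Bigr)\nonumber\\
&\quad\times\prod_{B\neq A}
\theta\Bigl(4N\Bigl|\log\frac{r}{d_{AB}}\Bigr|-1\Bigr),
\label{e:w}\\
\mu_A(r)&=\exp\left[\Bigl(1-\frac1\Lambda\Bigr)
\int_r^\infty w_A(s)\,\frac{ds}{s}\right].
\end{align}
These functions are smooth in $r$ and in the configuration, since each
factor in the product vanishes near the point where its absolute value
is singular.  The function $\mu_A$ is constant for $r\leq a_A$, which
defines $\mu_A(0)$, and it equals $1$ for $r\geq L$.  With
$\rho_A=|\bar x-c_A|$, the spreading map is
\begin{equation}
G(\bar x)=\frac1N\sum_A\bigl[c_A+\mu_A(\rho_A)(\bar x-c_A)\bigr].
\label{e:G}
\end{equation}
It is the identity outside $\Ball(0,R)$.

We first bound its distortion.  If $n_A$ is the unit radial vector from
$c_A$, then
\begin{equation}
DG=\frac1N\sum_A\mu_A\Bigl[I-\Bigl(1-\frac1\Lambda\Bigr)
w_A\,n_An_A^{\mathsf T}\Bigr].
\end{equation}
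Each bracket is a symmetric matrix with eigenvalues in $[1/\Lambda,1]$.
So $DG$ is symmetric with eigenvalues in $[\bar\mu/\Lambda,\bar\mu]$,
where $\bar\mu$ is the mean of the $\mu_A$ at the point in question.
Thus
\begin{equation}
\kappa(G)\leq\Lambda\leq7\log(L/b).
\label{e:kG}
\end{equation}
Integrating the positive matrix $DG$ along line segments shows that $G$
is one-to-one.  Its image is open by the inverse function theorem, and
closed because $G$ is the identity outside a bounded set.  Hence $G$ is
a diffeomorphism of $\Rthree$, and it preserves $\Ball(0,R)$.

Next we show that $G$ is an exact dilation near each center.  For
$B\neq A$ we have $d_{AB}\geq2b_A$.  On $\Ball(c_A,a_A)$ it follows that
$|\rho_B/d_{AB}-1|\leq1/(8N)$, and so
$|\log(\rho_B/d_{AB})|\leq1/(4N)$.  By Eq.~(\ref{e:w}), $w_B$ vanishes
on this interval of radii.  Every $\mu_B$, including $\mu_A$, is
therefore constant on $\Ball(c_A,a_A)$, and there
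\begin{equation}
G(\bar x)=y_A+m_A(\bar x-c_A),
\label{e:dilation}
\end{equation}
where $y_A=G(c_A)$ and $m_A=N^{-1}\sum_B\mu_B(d_{AB})$.  The image of
this ball is $\Ball(y_A,g_A)$, with $g_A=m_Aa_A$.

To estimate $g_A$, let $\mathcal{I}=\int_0^\infty w_A\,ds/s$.  The
function $w_A$ is supported in $[a_A,L]$, so $\mathcal{I}\leq\Lambda$.
It equals $1$ on $[2a_A,L/2]$, except on $N-1$ intervals of length $1/N$
in $\log s$, so $\mathcal{I}\geq\log[L/(4a_A)]-1$.  Therefore
\begin{equation}
\log\mu_A(0)=\mathcal{I}-\frac{\mathcal{I}}{\Lambda}
\geq\log\frac{L}{4a_A}-2.
\end{equation}
Since $m_A\geq\mu_A(0)/N$ and $4e^2<30$, we obtain
$g_A\geq L/(30N)=\sigma/2$.  The balls $\Ball(y_A,g_A)$ are images of
disjoint balls, so they are disjoint, and they lie in $\Ball(0,R)$.  We
conclude that
\begin{equation}
\sigma/2\leq g_A\leq R,\qquad |y_A-y_B|\geq\sigma\quad(A\neq B).
\label{e:separated}
\end{equation}

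The map $S$ shrinks each hole beforehand, so that it fits inside the
region where Eq.~(\ref{e:dilation}) holds.  Put
$\nu_A=\delta/(m_Ab_A)=\delta/(4Ng_A)$.  Equations~(\ref{e:constants})
and (\ref{e:separated}) give $1<1/\nu_A\leq CN^4$.  Define
\begin{equation}
S(\bar x)=\bar x+\sum_A\Bigl[\nu_A^{\,\beta(\rho_A/b_A)}-1\Bigr]
(\bar x-c_A).
\end{equation}
The terms of the sum vanish outside the disjoint balls
$\Ball(c_A,2b_A)$.  In each of these balls $S$ is radial, and the ratio
of its radial to its tangential stretching is
$1+(\rho_A/b_A)\,\beta'\log\nu_A$.  This lies between $1$ and
$1+4\log(1/\nu_A)$.  So $S$ is a diffeomorphism with
\begin{equation}
\kappa(S)\leq C\log N.
\label{e:kS}
\end{equation}
It contracts $\Ball(c_A,b_A)$ uniformly to the radius
$\nu_Ab_A=a_A\delta/g_A\leq a_A$.  Combining this with
Eq.~(\ref{e:dilation}), we find that on $\Ball(c_A,b_A)$
\begin{equation}
G\circ S(\bar x)=y_A+(\delta/b_A)(\bar x-c_A).
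\label{e:GS}
\end{equation}
It remains to translate each ball $\Ball(y_A,\delta)$ to
$\Ball(e_A,\delta)$.

\section{Shear Maps}
\label{s:Shears}

From now on we split points into horizontal and vertical parts,
$x=(\mathbf{x},z)$.  In this section we suppose that balls of radius
$\delta$ are centered at points $(\mathbf{s}_A,z_A)$, with
$|\mathbf{s}_A|\leq2R$ and $|z_A|\leq R$, and that there are no
eclipses:
\begin{equation}
|\mathbf{s}_A-\mathbf{s}_B|\geq\eta\qquad(A\neq B).
\label{e:noeclipse}
\end{equation}
Two shears then suffice.  The first lifts each ball to its own height
$h_A$, and the second slides it to the axis.

The shears must be cut off at large distances.  Let
$\chi(x)=\beta(|x|/8R)$, so that $|\nabla\chi|\leq1/(4R)$.  Suppose that
a smooth vector field $Y$ takes its values in a subspace
$\mathcal{E}\subset\Rthree$, is invariant under translations along
$\mathcal{E}$, and satisfies $|Y|\leq2R$ and $\|DY\|\leq k$.  We claim
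that $x\mapsto x+\chi Y$ is a diffeomorphism with
\begin{equation}
\kappa\leq4(1+k)^2.
\label{e:shear}
\end{equation}
The map preserves each affine subspace parallel to $\mathcal{E}$.  On
such a subspace it differs from the identity by a map with Lipschitz
constant $1/2$, so it is a bijection.  Its Jacobian takes a vector $\xi$
to
\begin{equation}
\xi'=\xi+\chi\,DY\xi+(\xi\cdot\nabla\chi)\,Y,
\end{equation}
and hence $|\xi'|\leq(3/2+k)|\xi|$.  Since $\xi'-\xi$ lies in
$\mathcal{E}$, on which $DY$ vanishes, we have $DY\xi=DY\xi'$.  Thus
$|\xi|\leq(1+k)|\xi'|+|\xi|/2$.  The Jacobian and its inverse both have
norm at most $2(1+k)$, which proves the claim.

Now define
\begin{align}
V(x)&=x+\chi\sum_A
\beta\Bigl(\frac{4|\mathbf{x}-\mathbf{s}_A|}{\eta}\Bigr)\,
(\mathbf{0},\,h_A-z_A),\label{e:V}\\
W(x)&=x-\chi\sum_A
\beta\Bigl(\frac{4N|z-h_A|}{R}\Bigr)\,(\mathbf{s}_A,\,0).
\label{e:W}
\end{align}
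At most one term of each sum is nonzero at any point.  For $V$ this
follows from Eq.~(\ref{e:noeclipse}), and for $W$ it follows because the
heights are $R/N$ apart.  Equation~(\ref{e:shear}) therefore applies,
with $k=16R/\eta\leq CN^3$ for $V$ and with $k=16N$ for $W$:
\begin{equation}
\kappa(V)\leq CN^6,\qquad\kappa(W)\leq CN^2.
\label{e:kVW}
\end{equation}
Since $\delta=\eta/4\leq R/(4N)$, the map $V$ translates the $A$th ball
rigidly to the center $(\mathbf{s}_A,h_A)$, and $W$ translates it from
there to $e_A$.  The cutoff $\chi$ equals $1$ on all of these balls.

This already solves the problem for motions in the plane $\bar z=0$.
The map $G$ then preserves that plane, so Eq.~(\ref{e:separated})
implies Eq.~(\ref{e:noeclipse}), and we may take
$X_t=W\circ V\circ G\circ S$.  This frame depends only on the present
configuration.  In particular it is periodic on a periodic orbit,
however complicated the braid traced out by the holes may be.

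\section{Eclipse-Avoiding Control}
\label{s:Control}

For a general motion one hole may pass directly above another.  We then
look along a slightly different direction, labeled by a point
$\mathbf{p}$ of the square $[0,1/30]^2$.  Note that
$|\mathbf{p}|\leq1/20$.  Write $y_A=(\mathbf{y}_A,z_A)$ and define the
{\it shadows}
\begin{equation}
\mathbf{s}_A(\mathbf{p})=\mathbf{y}_A-z_A\mathbf{p},
\end{equation}
which satisfy $|\mathbf{s}_A|\leq2R$.  The corresponding tilt map is
\begin{align}
T(x)&=x-\zeta(x)\,(\mathbf{p},0),\\
\zeta(x)&=z\,\beta\Bigl(\frac{|x|}{R}\Bigr)
-\sum_A(z-z_A)\,\beta\Bigl(\frac{4|x-y_A|}{\sigma}\Bigr).
\end{align}
Each term in $\zeta$ has gradient at most $5$.  The terms of the sum
vanish outside the disjoint balls $\Ball(y_A,\sigma/2)$, so
$|\nabla\zeta|\leq10$ and $\|DT-I\|\leq1/2$.  Thus $T$ is a
diffeomorphism with $\kappa(T)\leq3$.  On $\Ball(y_A,\sigma/4)$ we have
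$\zeta=z_A$, so $T$ translates $\Ball(y_A,\delta)$ to the center
$(\mathbf{s}_A,z_A)$.  We need only find a smooth path $\mathbf{p}(t)$
along which Eq.~(\ref{e:noeclipse}) holds.

Draw $J+1$ equally spaced segments across the square in each direction,
at $p^1=j/(30J)$ and at $p^2=j/(30J)$ for $j=0,\ldots,J$.  Call a
segment {\it clear} at a given time if
$|\mathbf{s}_A-\mathbf{s}_B|\geq2\eta$ for every pair of holes and every
$\mathbf{p}$ on the segment.  Testing this requires one
point-to-segment distance for each pair.

At every time, each of the two families contains a clear segment.  To
see this, suppose that a single pair of holes spoils two parallel
segments, at the points $\mathbf{p}$ and $\mathbf{p}'$.  Writing
$y_A-y_B=(\Delta\mathbf{y},\Delta z)$, we would have
\begin{equation}
|\Delta\mathbf{y}-\Delta z\,\mathbf{p}|<2\eta,\qquad
|\Delta\mathbf{y}-\Delta z\,\mathbf{p}'|<2\eta.
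\end{equation}
Since $|\mathbf{p}-\mathbf{p}'|\geq1/(30J)$, subtracting gives
$|\Delta z|<120J\eta$.  The first inequality then gives
$|\Delta\mathbf{y}|<2\eta+6J\eta\leq8J\eta$.  So
$|y_A-y_B|<128J\eta=\sigma$, contradicting Eq.~(\ref{e:separated}).
Each of the $J$ pairs therefore spoils at most one of the $J+1$ segments
in a family.

The control system runs on a clock $\tau$ that speeds up when the holes
move quickly:
\begin{equation}
\frac{d\tau}{dt}=\biggl[\frac{1}{L^2}+\frac{64}{\eta^2}
\sum_A\Bigl|\frac{dy_A}{dt}\Bigr|^2\biggr]^{1/2},\qquad\tau(0)=0.
\label{e:clock}
\end{equation}
In two units of $\tau$ each $y_A$ moves by at most $\eta/4$.  At fixed
$\mathbf{p}$ each shadow then moves by less than $\eta/2$.  So once a
segment is clear, Eq.~(\ref{e:noeclipse}) holds everywhere on it for the
next two units of $\tau$.

We now move $\mathbf{p}$ like a rook on a chessboard.  At $\tau=k$, for
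$k=0,1,2,\ldots$, let $\ell_k$ be the first clear segment of the first
family if $k$ is even, and of the second family if $k$ is odd.  At
$\tau=0$ also choose a clear segment $\ell_{-1}$ from the second family.
Let $P_k$ be the point where $\ell_{k-1}$ crosses $\ell_k$, and set
$P_{-1}=P_0$.  For $k\leq\tau\leq k+1$ define
\begin{equation}
\mathbf{p}=P_{k-1}+\theta(\tau-k)\,(P_k-P_{k-1}).
\label{e:control}
\end{equation}
This path is smooth, because all derivatives of $\theta$ vanish at $0$
and $1$.  Both $P_{k-1}$ and $P_k$ lie on $\ell_{k-1}$, which was clear
at most two units of $\tau$ earlier.  Hence Eq.~(\ref{e:noeclipse})
holds at all times.

We can now complete the proof of the Theorem for the frame in
Eq.~(\ref{e:composition}).  Property (i) follows from Eq.~(\ref{e:GS}),
since $W\circ V\circ T$ translates $\Ball(y_A,\delta)$ to
$\Ball(e_A,\delta)$.  Property (ii) holds because all five maps are the
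identity for $|x|\geq16R$.  Property (iii) is the product of
Eqs.~(\ref{e:kG}), (\ref{e:kS}) and (\ref{e:kVW}) with
$\kappa(T)\leq3$.  Property (iv) holds because Eqs.~(\ref{e:clock}) and
(\ref{e:control}) use only past and present data.

For property (v), observe that $X_t(\bar x)$ is one fixed smooth
function of $\bar x$ and the parameters $(c_A,b_A,\mathbf{p})$.
Configurations with $b\geq b_0$, together with values of $\mathbf{p}$
satisfying Eq.~(\ref{e:noeclipse}), form a compact set.  By (ii) we may
also confine $\bar x$ to a compact set.  All derivatives of this
function are therefore bounded, and its Jacobian determinant is bounded
away from zero.  The time derivatives of $c_A$ and $b_A$ are bounded by
assumption.  So are those of $y_A$, and hence, by Eqs.~(\ref{e:clock})
and (\ref{e:control}), those of $\mathbf{p}$.  The chain rule and the
inverse function theorem give (v), and the Theorem is proved.

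\section{Tracking Apparent Horizons}
\label{s:Horizons}

Real horizons are not spheres, and they are located only at discrete
times.  We show here that neither fact spoils the uniformity in time.
We assume that the gauge is specified without reference to the grid, as
it is in damped harmonic gauge~\cite{Szilagyi2009}, so that the inertial
solution does not depend on the frame.

Suppose that a smooth solution with $N$ apparent horizons exists for
$0\leq t<t_*$.  From each horizon we compute a target surface
$\bar x=c_A^*(t)+r_A^*(t,n)\,n$, where $n$ ranges over unit vectors.
For example, the target could be the horizon shrunk by a fixed fraction.
Write $q^*$ for the collection of functions $(c_A^*,r_A^*)$.  We make
two assumptions.  The first is that each derivative of $q^*$ with
respect to $t$ and $n$ is bounded.  The second is that the targets are
usable excision surfaces with a uniform margin.  Precisely, there are
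constants $\varepsilon,\alpha,b>0$ such that, at any time, surfaces
whose data $q=(c_A,r_A)$ agree with $q^*$ to within $\varepsilon$ in
value and in first derivatives have these properties:

(a) They satisfy $r_A\geq2b$.  When each $r_A$ is multiplied by
$1+\alpha$, they enclose disjoint regions inside $\Ball(0,L)$.

(b) They lie inside the horizons, the solution is defined on and outside
them, and they are pure outflow boundaries.

\noindent
For a system whose characteristics are causal, the outflow condition
holds when the world tubes are spacelike future boundaries of the
domain.

The targets are measured at the times $t_i=i\,\Delta t$.  Let $Q_i(t)$
be the linear function of $t$ that agrees with $q^*$ at $t_{i-1}$ and
$t_i$.  To start, let $Q_{-1}=Q_0$ be the first-order Taylor polynomial
of $q^*$ at $t=0$.  For $t_i\leq t\leq t_{i+1}$ we place the excision
surfaces at
\begin{equation}
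q=Q_{i-1}+\theta\Bigl(\frac{t-t_i}{\Delta t}\Bigr)(Q_i-Q_{i-1}).
\end{equation}
This function is smooth, each of its derivatives is bounded, and it uses
only measurements already made.  Let $K$ bound $\partial_t^2q^*$ and its
first angular derivatives.  For $t_i\leq t\leq t_{i+2}$, the error
formulas for linear interpolation give $|Q_i-q^*|\leq3K\Delta t^2$ and
$|\partial_t(Q_i-q^*)|\leq3K\Delta t$.  Using $\theta'\leq2$ we find
\begin{equation}
|q-q^*|\leq3K\Delta t^2,\qquad|\partial_t(q-q^*)|\leq15K\Delta t.
\end{equation}
The first of these bounds also holds for the first angular derivatives.
We fix $\Delta t$ so that both right sides are at most $\varepsilon$.
Then (a) and (b) hold at all times.  In particular the horizons stay in
the computational domain, where they can be measured again.

The surfaces are made round by a radial shape map, similar to those of
Ref.~\cite{Hemberger2013}.  Let $s=\rho_A/r_A(t,n_A)$.  In the layer
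$1\leq s\leq1+\alpha$ around hole $A$ set
\begin{equation}
E_t(\bar x)=c_A+\Bigl(\frac{b}{r_A}\Bigr)^{1-\theta[(s-1)/\alpha]}
(\bar x-c_A),
\end{equation}
and let $E_t$ be the identity outside all the layers.  This map
preserves the rays from $c_A$, and along each ray the new radius has
logarithmic derivative at least $1$ with respect to the old one.  It is
therefore a diffeomorphism from the exterior of the surfaces to the
exterior of the balls $\Ball(c_A,b)$.  Its Jacobian determinant is at
least $(b/2L)^3$, and each of its derivatives is bounded uniformly in
time.  By (a), the balls $\Ball(c_A,b)$ form a configuration, so the
Theorem applies to them.

For any outer radius $R_{\mathrm{max}}\geq32L$, the map $X_t\circ E_t$
thus carries the excised slice onto the single domain
\begin{equation}
\mathcal{D}=\{|x|\leq R_{\mathrm{max}}\}\setminus
\bigcup_A\Ball(e_A,\delta).
\end{equation}
Each derivative of this map and of its inverse is bounded independently
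of $t$ and $t_*$.

This has three consequences for Eq.~(\ref{e:dual}).  First, any
symmetrizer of the inertial system also symmetrizes
Eq.~(\ref{e:dual}), and the grid characteristic speeds are bounded
uniformly in time if the matrices $\mathsf{A}^{\bar k}$ are.  Second,
the characteristic speeds at the inner boundaries are positive multiples
of the inertial speeds relative to the moving surfaces.  By (b), no
boundary conditions are ever needed there.  Near the outer boundary the
system is just the inertial one.  Third, by the chain rule, the Sobolev
norms $H^k$ in the two frames are equivalent, with constants that do not
depend on time.  So a solution that stays bounded in $H^k$ in the
inertial frame can be represented to a given accuracy with one fixed
spectral resolution on $\mathcal{D}$, for any number of orbits.

\section{Limits on Tracking Frames}
\label{s:Limits}

We now show that two features of the construction are shared by every
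tracking frame for $N\geq3$.  Nothing is assumed about the behavior of
the frame at infinity.  We take all radii equal to $b$, and $L/b$ large
enough to leave room for the configurations described.

The first feature is the logarithm in Eq.~(\ref{e:main}).  Let $X$ be
any diffeomorphism of $\Rthree$ with $X(c_A)=e_A$.  Label three of the
holes so that $e_1e_3$ is a shortest side of the grid triangle
$e_1e_2e_3$, and suppose that $\Gamma=\log(d_{13}/d_{12})$ is positive.
We claim that
\begin{equation}
\kappa(X)\geq c_0\,\Gamma
\label{e:lower}
\end{equation}
for an absolute constant $c_0>0$.  The proof is a capacity argument of
the kind used in Ref.~\cite{Gehring1962}.

Let $\bar f$ be the function $\log(|\bar x-c_1|/d_{12})$, truncated to
take values in $[0,\Gamma]$, and let $f=\bar f\circ X^{-1}$.  Direct
integration gives $\int|\nabla\bar f|^3d^3\bar x=4\pi\Gamma$.  If
$s_1\geq s_2\geq s_3$ are the singular values of $DX$, then
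$|\nabla f|\leq|\nabla\bar f|/s_3$ and $d^3x=s_1s_2s_3\,d^3\bar x$.
Hence
\begin{equation}
\int|\nabla f|^3\,d^3x\leq4\pi\,\kappa(X)^2\,\Gamma.
\label{e:upperenergy}
\end{equation}
The function $f$ vanishes on the image of the segment $c_1c_2$, which is
a curve joining $e_1$ to $e_2$.  It equals $\Gamma$ on the image of the
ray that leaves $c_3$ directly away from $c_1$, which is a curve joining
$e_3$ to infinity.

Let $l=|e_1-e_3|$, and let $o$ be the midpoint of $e_1e_3$.  Since this
is a shortest side,
\begin{equation}
|e_2-o|^2=\frac{|e_2-e_1|^2+|e_2-e_3|^2}{2}-\frac{l^2}{4}
\geq\frac{3l^2}{4}.
\end{equation}
Every sphere about $o$ with radius $l/2\leq r\leq\sqrt3\,l/2$ therefore
meets both curves, and $f$ varies by $\Gamma$ on it.  Morrey's
inequality on a two-sphere of radius $r$ states that
$(\max f-\min f)^3\leq C_0\,r\oint|\nabla f|^3dA$, with an absolute
constant $C_0$.  Dividing by $r$ and integrating over this range of
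radii gives
\begin{equation}
\int|\nabla f|^3\,d^3x\geq\frac{\log\sqrt3}{C_0}\,\Gamma^3.
\end{equation}
Comparison with Eq.~(\ref{e:upperenergy}) proves Eq.~(\ref{e:lower}).

Now consider a motion in which each pair among three holes in turn forms
a binary of separation $4b$, while the remaining hole is at least a
distance $L$ from both.  Wherever the points $e_A$ are placed,
Eq.~(\ref{e:lower}) applies at one of these three moments.  Every
tracking frame for this motion, even one chosen with full knowledge of
the future, therefore has
\begin{equation}
\sup_t\kappa(X_t)\geq c_0\log\frac{L}{4b}.
\end{equation}
For each fixed $N\geq3$ this matches Eq.~(\ref{e:main}) up to a constant
factor.

The second feature is memory.  Obstructions to continuous rules are
familiar in robot motion planning~\cite{Farber2003}, and here a degree
argument gives one.  Suppose that $X^{-1}$ could be chosen as a
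continuous function of the grid point and the present configuration
alone.  Hold all the centers fixed except $c_2=c_1+4b\,n$, where $n$
ranges over the unit sphere, and call the resulting maps $X_n$.  For any
two distinct grid points $x$ and $x'$,
\begin{equation}
n\mapsto\frac{X_n^{-1}(x)-X_n^{-1}(x')}{|X_n^{-1}(x)-X_n^{-1}(x')|}
\end{equation}
is a continuous map of the sphere to itself.  Its degree does not depend
on $(x,x')$, because the set of pairs of distinct points is connected.
But this map is the identity for the pair $(e_2,e_1)$, and it is
constant for the pair $(e_3,e_1)$.  The degree would be both one and
zero, so no such choice of $X$ exists.  The same argument applies to a
binary if property (ii) is required, with two distant points in place of
$(e_3,e_1)$.

\section{Discussion}
\label{s:Discussion}

Sections~\ref{s:Spreading}--\ref{s:Control} extend horizon-tracking
coordinates from two black holes to any number, with a bound on the
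distortion that is independent of the duration and complexity of the
motion.  For a binary, a rigid rotation and rescaling has less
distortion than our frame; the new feature in that case is that the grid
is exactly inertial outside a fixed ball.  If holes are ejected from the
system, one can first apply a uniform rescaling as in
Ref.~\cite{Scheel2006}.  This preserves Eq.~(\ref{e:main}) with a
time-dependent $L$, though the frame is then a dilation at large radii.

The results have definite limits.  Section~\ref{s:Horizons} assumes that
the spacetime exists and has regular, separated horizons, and it does
not prove the convergence of any discretization.  Each merger requires a
new grid with fewer holes, so that up to $N-1$ changes of grid remain.
We do not claim that the power of $N$ in Eq.~(\ref{e:main}) is sharp.
The constants were chosen to make the proof short, and the worst-case
value they give is far too large to guide a computation, even for $N=3$.
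An implementation would choose the widths and heights in
Eqs.~(\ref{e:V}) and (\ref{e:W}) to suit the system at hand.  How
efficient the frame can then be made is a question for numerical
experiment.

\section*{Appendix}

This appendix explains why the holes must be lifted out of their orbital
plane.  Suppose that the centers move in the plane $\bar z=0$, and that
a tracking frame maps this plane onto the plane $z=0$ at all times.  The
maps of Ref.~\cite{Scheel2006} have this property, as does any frame
that respects the reflection symmetry of a nonprecessing system.

Let the motion have period $t_{\mathrm p}$.  The paths of the centers
over one period form a braid, which determines a mapping class of the
sphere with punctures at the $c_A(0)$ and at infinity.  Suppose that
this class is pseudo-Anosov, with stretch factor $\lambda>1$.  We use
the following theorem of Bers~\cite{Bers1978,Farb2012}: for any
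conformal structure on the punctured surface, every quasiconformal
homeomorphism in a pseudo-Anosov class has maximal dilatation at least
the square of the stretch factor.  For a diffeomorphism of the plane,
the maximal dilatation is the two-dimensional version of $\kappa$.

The restrictions of $X_t^{-1}\circ X_0$ to the plane form an isotopy
that starts at the identity and carries $c_A(0)$ to $c_A(t)$.  At
$t=kt_{\mathrm p}$ the restriction therefore represents the $k$th power
of the mapping class, whose stretch factor is $\lambda^k$.  Restricting
a linear map to a plane cannot increase its condition number.  Bers's
theorem then gives
\begin{equation}
\kappa(X_{kt_{\mathrm p}})\geq\frac{\lambda^{2k}}{\kappa(X_0)}.
\label{e:exponential}
\end{equation}

The figure-eight orbit of three equal
masses~\cite{Moore1993,Chenciner2000} has a pseudo-Anosov braid with
$\lambda=[(1+\sqrt5)/2]^6$~\cite{Kajihara2022}.  In this case
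\begin{equation}
\lambda^2=161+72\sqrt5>321.
\end{equation}
After three periods the right side of Eq.~(\ref{e:exponential}) exceeds
$3\times10^7/\kappa(X_0)$, however the frame is designed.  The frame of
Sec.~\ref{s:Shears}, in contrast, returns exactly to its initial state
after each period.

Radiating black holes do not move periodically, but exact periodicity is
not needed.  Let $d$ be the smallest initial separation.  Suppose that
at some time $t$ the centers are at $c_A(0)+\Delta_A$, with
$|\Delta_A|\leq d/16$, and that closing their paths with straight
segments gives the $k$th power of the same braid.  The plane map
\begin{equation}
\mathbf{x}\mapsto\mathbf{x}+\sum_A\Delta_A\,
\beta\Bigl(\frac{4|\mathbf{x}-c_A(0)|}{d}\Bigr)
\end{equation}
takes $c_A(0)$ to $c_A(t)$.  Its Jacobian is within $1/2$ of the
identity, so it has $\kappa\leq3$.  Composing its inverse with the
restriction of $X_t^{-1}\circ X_0$ gives a map in the same class as
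before.  Equation~(\ref{e:exponential}) therefore holds for $X_t$, with
its right side divided by three.

\end{document}
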